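\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}.\hspace{2mm}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\un}{\mathit{un}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\conc}{{}^{\frown}}

\title{Resolving second-order reflection and stability\\ by the recursively Mahlo operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arai reduced the set theory for $\Pi_N$-reflection to iterations of the recursively Mahlo operation $M_2$ along towers of exponential orderings, and asked which iterations of $M_2$ are required by higher reflecting universes. We answer this for second-order reflection and for stability, with equivalences in place of reductions.

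Consider constructible universes in which every set is countable. In such a universe $M_2$ can be iterated along all wellfounded $\Sigma_1$-relations iff the universe is $\Pi_2$-reflecting on $\Pi_3$-reflecting sets. In the same way, Veblen functions applied to the sum of these relations correspond to $\Pi^1_1$-reflection, arbitrary dilators to $\Sigma^1_1$-reflection, and wellfounded $\Sigma_2$-relations to stability. Hence the least ordinal of each of the four sorts is reached exactly by iterating $M_2$. Conservation theorems follow without ordinal analysis.
\end{abstract}

By a {\it universe\/} we mean a set $L_\beta$ such that $\beta$ is a limit of admissible ordinals and every element of $L_\beta$ is countable in $L_\beta$. The universes are the transitive models of a $\Pi_2$-sentence $\un$. Let $\BB$ be $\mathrm{KP}\ell^r+\un$, where $\mathrm{KP}\ell^r$ is the set theory for limits of admissibles with Foundation restricted to sets. We argue in $\BB$ unless we say otherwise, and write $\LL$ for the class of all sets. Thus $\LL$ may be read as an arbitrary universe.

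The letters $Q,R$ range over transitive sets, and $P$ over transitive sets and $\LL$. Sentences may have parameters, and $Q\models\psi$ includes the statement that the parameters of $\psi$ lie in $Q$. For $i\geq2$ and a class $\XX$ put
\[
P\in M_i(\XX):\Leftrightarrow\mbox{every $\Pi_i$-sentence true in $P$ is true in some }Q\in\XX\cap P.
\]
Then $\Sigma_{i+1}$-sentences are reflected as well. When $\XX$ is the class of all transitive sets, $P$ is {\it $\Pi_i$-reflecting}, written $P\in M_i$. The {\it $\Pi^1_1$-reflecting\/} and {\it $\Sigma^1_1$-reflecting\/} sets are defined likewise \cite{RA}. A set $Q$ is {\it stable\/} if $Q\prec_{\Sigma_1}\LL$.

Let $\prec$ be a definable relation with a definable domain, and $\prec^P$ its interpretation in $P$. Following \cite{A10,A14}, for $P$ containing $a$ and the parameters of $\prec$, put
\[
P\in M_i(a;\prec):\Leftrightarrow P\in M_i(M_i(b;\prec))\mbox{ for all }b\prec^Pa .
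\]
This is an $\in$-recursion on $P$, so it makes sense even if $\prec$ is not wellfounded. We write $P\in M_i(\prec)$ if $P\in M_i(M_i(a;\prec))$ for every $a$ in the domain of $\prec^P$. In words, {\it $M_i$ can be iterated along $\prec$ in $P$}.

Arai \cite{A10} asked what iterations of $M_2$ yield theories as strong as those for higher reflecting universes. Using ordinal analysis, he showed that $\mathrm{KP}\Pi_N$ is $\Pi^1_1$-conservative over iterations of $M_2$ along a tower of exponential orderings, with coefficients from the wellfounded parts of $\Sigma_1$-relations. In \cite{A14} he showed that $\mathrm{KP}\Pi_{i+1}$ is $\Pi_{i+1}$-conservative over iterations of $M_i$ below $\varepsilon_{Ord+1}$. Both results concern first-order reflection, and both compare theories rather than universes.

The analogy with large cardinals suggests that no more can be expected. Iterating the Mahlo operation $\kappa^+$ times gives the greatly Mahlo cardinals, and there are many of these below the least weakly compact cardinal \cite{BTW}. We show that the recursive analogue behaves differently, all the way up to stability.

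In the following table, $T_e$ is the $e$-th $\Sigma_1$-tree, $W$ is the class of indices of wellfounded trees, and $U$ is the sum of these trees (Definition \ref{df:U}).

\begin{center}\small
\begin{tabular}{c|l|l|l}
$k$ & $\XX_k$: universes that are & orderings of kind $k$ & called {\it sound\/} if\\ \hline
1 & $\Pi_3$-reflecting & $\Sigma_1$-relations $\prec$ & every $\prec^R$ is wellfounded\\
2 & $\Pi^1_1$-reflecting & Veblen orderings $\varphi(T_e,U+1)$ & $e\in W$\\
3 & $\Sigma^1_1$-reflecting & $F(U)$, $F$ a predilator & $F$ is a dilator\\
4 & stable & $\Sigma_2$-relations $\prec$ & no set is a descending sequence
\end{tabular}
\end{center}

\noindent{\bf Main Theorem}. {\it For $k=1,2,3,4$, the theory $\BB$ proves}
\[
\LL\in M_2(\XX_k)\ \Leftrightarrow\ \LL\in M_2(\prec)\mbox{\it\ for every sound ordering $\prec$ of kind $k$.}
\]

Line 2 carries the exponential towers of \cite{A10} through all transfinite levels. Line 3 locates the limit of what can be obtained by applying functors to wellfounded $\Sigma_1$-orderings. Section \ref{sec:red} derives characterizations of the least ordinal in each $\XX_k$, and conservation theorems over arbitrary extensions of $\BB$.

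\section{Iterations of the operations $M_i$}

We abbreviate `primitive recursive on sets, with the constant $\omega$' by p.r. Such functions are absolute and uniformly $\Sigma_1$-definable over admissible sets and universes. $Q^+$ is the least admissible $L_\gamma$ containing $Q$. If a tree is an element of a universe and has a branch, then it has a branch in that universe.

\begin{definition}\label{df:U}\rm
\begin{enumerate}
\item An {\it index\/} $e$ consists of a $\Sigma_1$-formula $\chi$ and a parameter $c$. For $e\in P$, let $T_e^P$ be the tree of finite sequences $s\in P$ such that $P\models\chi(s',c)$ for all initial segments $s'$ of $s$. It carries the Kleene--Brouwer ordering induced by the canonical wellordering $<_L$.
\item $W^P$ is the class of indices $e\in P$ such that no $T_e^R$ with $R\in P$ has a branch in $P$.
\item $U^P=\{(e,s):e\in W^P,\ s\in T_e^P\}$, ordered first by $<_L$ on $e$ and then by the ordering of $T^P_e$.
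\end{enumerate}
The superscript $\LL$ is omitted.
\end{definition}

$W$ is $\Pi_1$, and $U$ with its ordering is defined by Boolean combinations of $\Sigma_1$-formulas. For universes $Q\in P$ we have $W^P\cap Q\subseteq W^Q$. A p.r.\ tree $T$ with parameters has a canonical index $e$ such that $T_e^P=T\cap P$ for all universes $P\ni e$. Then $e\in W^P$ iff $T$ has no branch in $P$, and we write this as $T\in W^P$.

Note that $U^Q$ need not be wellfounded, because a branch of $T_e^Q$ may be cofinal in $Q$.

\begin{lemma}\label{lem:up}
Let $Q\in M_{i+1}$ be a universe containing the parameters of a $\Sigma_{i+1}$-relation $\prec$.
\begin{enumerate}
\item If $Q\in M_i(a;\prec)$, then $Q\in M_i(M_i(a;\prec))$.
\item If $Q^+$ contains no $\prec^Q$-descending sequence, then $Q\in M_i(a;\prec)$ for all $a\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For sets $R$ the relation $R\in M_i(b;\prec)$ is p.r. Hence $P\in M_i(a;\prec)$ is uniformly $\Pi_{i+1}$ over universes $P$. Reflecting this formula together with $\un$ and a given true $\Pi_i$-sentence proves 1.

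By 1, the set $\{a\in Q:Q\notin M_i(a;\prec)\}$ has no $\prec^Q$-minimal element. If it is nonempty, choosing $<_L$-least elements gives a descending sequence in $Q^+$.
\end{proof}

The next lemma is our only means of showing that an iteration fails.

\begin{lemma}\label{lem:down}
Let `$a$ is good for $Q$' be a p.r.\ relation between universes $Q$ and elements $a\in Q$. Suppose that whenever $a$ is good for $Q$, there are $b\prec^Qa$ and a $\Sigma_{i+1}$-sentence $\psi$ true in $Q$ such that $b$ is good for every universe $R\in Q$ with $b\in R\models\psi$. Then $Q\notin M_i(a;\prec)$ whenever $a$ is good for $Q$.
\end{lemma}
\begin{proof}
Let $Q$ be an $\in$-minimal counterexample, with $a,b,\psi$ as stated. Since $Q\in M_i(M_i(b;\prec))$, some $R\in Q\cap M_i(b;\prec)$ satisfies $\psi\land\un$. Then $R$ is a smaller counterexample.
\end{proof}

From now on $p$ ranges over subsets of $\omega$, and $\theta(p)\equiv\forall x\exists y\,\delta(x,y,p)$, with $\delta\in\Delta_0$, is a formula whose transitive models are universes. We call these models {\it $\theta$-universes}. Every set is coded by some $p$, and a universe containing $p$ contains the set coded. Hence any $\Pi_2$-sentence with parameters, conjoined with $\un$, can be replaced by such a $\theta(p)$. A single universal $\theta$ suffices for this.

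For each $k$ we shall prove the following two statements in $\BB$.
\begin{description}
\item[$(A_k)$] If $Q\in\XX_k$ contains the parameters of a sound ordering $\prec$ of kind $k$, then $Q\in M_2(a;\prec)$ for all $a\in Q$.
\item[$(B_k)$] For each $\theta$ there is an ordering $\prec_p$ of kind $k$, uniform in $p$, such that:

(i) if no $Q\in\XX_k$ satisfies $\theta(p)$, then $\prec_p$ is sound;

(ii) if $\theta(p)$ is true, then $\LL\notin M_2(\prec_p)$.
\end{description}
Every $Q\in\XX_k$ is $\Pi_3$-reflecting. So by Lemma \ref{lem:up}.1, $(A_k)$ also yields $Q\in M_2(\prec)$.

\begin{lemma}\label{lem:AB}
$(A_k)$ and $(B_k)$ imply line $k$ of the Main Theorem.
\end{lemma}
\begin{proof}
Let $\LL\in M_2(\XX_k)$ and let $\prec$ be sound. Any true $\Pi_2$-sentence holds in some $Q\in\XX_k$ containing a given $a$ and the parameters of $\prec$. By $(A_k)$, $Q\in M_2(a;\prec)$. Thus $\LL\in M_2(\prec)$.

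Conversely, suppose that $M_2$ can be iterated along all sound orderings of kind $k$, and let $\theta(p)$ be true. By (ii), $\prec_p$ is not sound. By (i), some $Q\in\XX_k$ satisfies $\theta(p)$.
\end{proof}

The orderings $\prec_p$ come from trees that search for $\theta$-universes. Fix a p.r.\ bijection $m\mapsto(m_0,m_1)$ from the positive integers onto $\omega\times\omega$ with $m_0,m_1<m$.

\begin{definition}\label{df:H}\rm
\begin{enumerate}
\item A {\it $w$-chain\/} is a finite or infinite sequence $h_0,h_1,\ldots$ of functions on $\omega$ with transitive ranges such that $p,w\in\ran(h_0)$ and each $\ran(h_m)$ contains a $y$ with $\delta(z_m,y,p)$. Here $z_0=\emptyset$ and $z_m=h_{m_0}(m_1)$ for $m>0$.
\item A {\it game\/} $G$ is a p.r.\ tree of finite sequences, called positions, together with an initial position and a p.r.\ assignment of each position to a player $\forall$ or $\exists$. Parameters are allowed.

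An {\it $R$-strategy\/} is a set $\sigma$ of positions containing the initial one, such that for $\forall$-positions $q\in\sigma$ all positions $q\conc x$ with $x\in R$ are in $\sigma$, and for $\exists$-positions $q\in\sigma$ some such position is in $\sigma$. The game is {\it true in $R$\/} if there is an $R$-strategy. Thus a player who cannot move loses, and $\exists$ wins infinite plays.
\item $H(G,w)$ is the tree of sequences $\langle(h_m,q_m):m<n\rangle$ such that the $h_m$ form a $w$-chain, $q_0$ is the initial position, and for $m>0$ and $q=q_{m_0}$:
\begin{enumerate}
\item if $q$ is an $\exists$-position, then $q_m$ is a position $q\conc x$ with $x\in\ran(h_m)$;
\item if $q$ is a $\forall$-position and $q\conc z_{m_1}$ is a position, then $q_m=q\conc z_{m_1}$;
\item otherwise $q_m=q_0$.
\end{enumerate}
\end{enumerate}
\end{definition}

For an infinite $w$-chain, the set $\bigcup_m\ran(h_m)=\{z_m:m\in\omega\}$ is a $\theta$-universe containing $w$. Inside a $\theta$-universe containing $w$, any finite $w$-chain can be prolonged by a function whose range contains a prescribed element. We use the latter fact tacitly.

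\begin{lemma}\label{lem:H}
\begin{enumerate}
\item A branch of $H(G,w)$ yields a $\theta$-universe $R\ni w$ in which $G$ is true. If the branch is an element of a universe $Q$, then $R\in Q$. If all its nodes lie in $Q$, then $R\subseteq Q$.
\item If $G$ is true in a $\theta$-universe $Q$ containing $w$ and the initial position, then $H(G,w)\cap Q$ has a branch.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, let $R=\bigcup_m\ran(h_m)$. Since $(m_0,m_1)$ runs through all pairs, $\{q_m:m\in\omega\}$ is an $R$-strategy. For 2, choose the $h_m$ in $Q$ and the $q_m$ in a fixed $Q$-strategy.
\end{proof}

\section{$\Pi_{i+1}$-reflection}\label{sec:first}

We prove line 1 for all the operations $M_i$ at once.

\begin{theorem}\label{th:first}
Let $i\geq2$. Then $\LL\in M_i(M_{i+1})$ iff $\LL\in M_i(\prec)$ for every sound $\Sigma_1$-relation $\prec$. Moreover, $(A_1)$ and $(B_1)$ hold.
\end{theorem}
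\begin{proof}
The analogue of $(A_1)$ for $M_i$ and $M_{i+1}$ is Lemma \ref{lem:up}.2. We prove the analogue of $(B_1)$ for a $\Pi_i$-formula $\eta(p)$. The equivalence then follows as in Lemma \ref{lem:AB}. Chains are formed with $\un$ as $\theta$.

In the game $G$, player $\forall$ has two ways to open. He may challenge $\eta(p)$, and then the usual evaluation game for $\eta(p)$ is played. Or he may name a $\Pi_{i+1}$-sentence $\psi$. In that case $\exists$ either names a transitive model of $\psi$ and wins, or the evaluation game for $\lnot\psi$ is played. So $G$ is true in a universe $R\ni p$ iff $R\in M_{i+1}$ and $R\models\eta(p)$.

Let $t'\prec_pt$ mean that $t'$ is an immediate extension of $t$ in $H(G,p)$. Lemma \ref{lem:H}.1 gives (i).

For each non-initial position $q$ there is a $\Sigma_{i+1}$-sentence $\psi_q$ that expresses, in every universe containing $p$ and $q$, that $\exists$ wins from $q$. If $q$ is the position just after $\forall$ has named $\psi$, then $\psi_q$ says that $\psi$ is false or has a transitive model. Call a nonempty node $t\in Q$ {\it good\/} for $Q$ if $Q$ satisfies $\eta(p)$ and $\psi_q$ for all non-initial positions $q$ occurring in $t$.

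Let $t$ be good for $Q$. Extend it by one step to $t'\in Q$, using a winning move if $\exists$ has to move. Let $q$ be the new position. If $q$ is initial or $Q\models\psi_q$, then $t'$ is good for $Q$. Otherwise $\forall$ has just named a sentence $\psi$ that is true in $Q$ and has no transitive model in $Q$. But then $\psi$ is false in every universe $R\in Q$ containing $t'$, and so $\psi_q$ holds in all these $R$.

In either case, consider the conjunction of $\eta(p)$ and those sentences $\psi_{q'}$, for $q'$ in $t'$, that hold in $Q$. It is $\Sigma_{i+1}$ and true in $Q$. The node $t'$ is good for every universe $R\in Q$ that contains $t'$ and satisfies this conjunction. Thus Lemma \ref{lem:down} applies.

A node $t$ of length one is good for every universe that contains $t$ and satisfies $\eta(p)$. Hence none of these universes is in $M_i(t;\prec_p)$. This gives (ii).
\end{proof}

Call a universe $Q$ {\it greatly $M_i$\/} if $Q\in M_i(\prec)$ for every $\Sigma_1$-relation $\prec$, with parameters in $Q$, such that $\prec^Q$ is wellfounded. For $i=2$ this is the recursive analogue of a greatly Mahlo cardinal.

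\begin{corollary}
A universe is greatly $M_i$ iff it belongs to $M_{i+1}\cup M_i(M_{i+1})$. In particular, the least greatly $M_i$ universe is the least $\Pi_{i+1}$-reflecting one.
\end{corollary}
\begin{proof}
For $Q\in M_{i+1}$ use Lemma \ref{lem:up}. For $Q\in M_i(M_{i+1})$ use Theorem \ref{th:first} inside $Q$.

If $Q$ is in neither class, pick a $\Pi_i$-sentence $\eta(p)$ true in $Q$ and in no element of $Q\cap M_{i+1}$. A branch of $H(G,p)\cap Q$ would give a universe $R\subseteq Q$ in $M_{i+1}$ satisfying $\eta(p)$. This is impossible, as $R=Q$ or $R\in Q$. So $\prec_p^Q$ is wellfounded, while $Q\notin M_i(\prec_p)$ by (ii) inside $Q$.
\end{proof}

\section{$\Pi^1_1$-reflection}

\begin{definition}\rm
For linear orderings $\Lambda$ and $X$, the {\it Veblen ordering\/} $\varphi(\Lambda,X)$ consists of the normal forms of terms built from $0$, constants $E_x$ $(x\in X)$, addition, and function symbols $\varphi_\rho$ $(\rho\in\Lambda)$; see \cite{MM}. To compare two terms, enumerate the finitely many indices that occur as $\rho_0<\rho_1<\cdots$ and $x_0<x_1<\cdots$. Then read $\varphi_{\rho_j}$ as the Veblen function $\varphi_j$, and $E_{x_j}$ as the ordinal $\varphi_\omega(j)$. The natural sum is written $\#$.
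\end{definition}

Both $\#$ and the $\varphi_\rho$ are strictly increasing, and
\begin{equation}\label{eq:veb}
\rho'<\rho\ \&\ a,b<\varphi_\rho(c)\ \Rightarrow\ \varphi_{\rho'}(a\# b)<\varphi_\rho(c).
\end{equation}
Each instance involves only finitely many indices, so these facts need no wellfoundedness. The greatest element of $U+1$ is denoted by $\infty$.

We use three known results. They concern countable objects, and their usual proofs are available in $\BB$.

\begin{theorem}\label{th:known}
\begin{enumerate}
\item {\rm (Svenonius; see \cite[Section VI.6]{Barwise}.)} For each $\Sigma^1_1$-formula $\Psi$ and set $a$ there is a game $G_\Psi(a)$, uniformly p.r.\ in $\Psi$ and $a$, such that for countable $R\ni a$, we have $R\models\Psi(a)$ iff $G_\Psi(a)$ is true in $R$. The players alternate, $\forall$ begins, and his moves are unrestricted.
\item {\rm (Richter and Aczel \cite{RA}.)} If a countable $Q=L_\beta$ is $\Pi^1_1$-reflecting, then $Q\prec_{\Sigma_1}Q^+$.
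\item {\rm (Marcone and Montalb\'an \cite{MM}.)} Let $\Lambda$ be a $Z$-recursive wellordering and $X$ a $Z$-recursive linear ordering. If $\varphi(\Lambda,X)$ has a $Z$-recursive descending sequence, then $X$ has a descending sequence hyperarithmetic in $Z$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prp:A2}
$(A_2)$ holds.
\end{proposition}
\begin{proof}
Let $Q\in\XX_2$ and $e\in W\cap Q$, and let $\prec$ be $\varphi(T_e,U+1)$. Suppose that $a\in Q$ and $Q\notin M_2(a;\prec)$.

Let $R$ be the set of elements definable in $Q$ from $a$ and $e$. It is an elementary submodel of $Q$, and it is transitive because all sets are countable in $Q$. So $R$ is a universe, $R$ is countable in $R^+$, and $R\notin M_2(a;\prec)$. Moreover $R\prec_{\Sigma_1}R^+$. This follows from Theorem \ref{th:known}.2 if $R=Q$, and from $R^+\subseteq Q$ otherwise. In particular $R\in M_3$.

By Lemma \ref{lem:up}.2, $R^+$ contains a descending sequence in $\varphi(T_e^R,U^R+1)$. Since $e\in W$, the ordering $T_e^R$ is wellfounded. Code the sequence and the two orderings $T^R_e$, $U^R$ by a real $Z\in R^+$. Theorem \ref{th:known}.3 gives a descending sequence in $U^R$ that belongs to $R^+$. Its first components are eventually equal to some $e'\in W^R$, so $R^+$ contains a branch of $T^R_{e'}$.

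Thus $R^+$ satisfies the $\Sigma_1$-sentence `for some transitive $R'$, the tree $T_{e'}^{R'}$ has a branch'. So does $R$, contrary to $e'\in W^R$.
\end{proof}

\begin{proposition}\label{prp:B2}
$(B_2)$ holds.
\end{proposition}

Proposition \ref{prp:B2} is proved in Section \ref{sec:cut}. The two propositions give line 2 of the Main Theorem.

\section{$\Sigma^1_1$-reflection}

A {\it predilator\/} $F$ is a countable set of function symbols with a rule that, for each linear ordering $X$, linearly orders the set $F(X)$ of terms $f(x_1,\ldots,x_n)$, where $x_1<\cdots<x_n$ in $X$. The comparison of two terms must depend only on their symbols and on the relative order of their arguments. It is a {\it dilator\/} if $F(X)$ is wellfounded whenever $X$ is \cite{Girard}.

The following lemma is close to Gostanian's analysis of $\Sigma^1_1$-reflection \cite{Gostanian}.

\begin{lemma}\label{lem:Gost}
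A universe $Q$ is $\Sigma^1_1$-reflecting iff $U^Q$ is wellfounded.
\end{lemma}
\begin{proof}
If $U^Q$ is not wellfounded, then $T_e^Q$ has a branch for some $e\in W^Q$. This is a $\Sigma^1_1$-sentence over $Q$. If it reflected to a universe $R\in Q$, then $T_e^R$ would have a branch in $Q$, contrary to $e\in W^Q$.

Conversely, let $U^Q$ be wellfounded and $Q\models\Psi(a)$. Form $H=H(G_\Psi(a),a)$ with $\un$ as $\theta$ and $p=\emptyset$. By Lemma \ref{lem:H}.2, $H\cap Q$ has a branch, so $H\notin W^Q$. Hence $H$ has a branch in $Q$, and Lemma \ref{lem:H}.1 gives $R\in Q$ with $R\models\Psi(a)$.
\end{proof}

\begin{theorem}
$(A_3)$ and $(B_3)$ hold. In $(B_3)$ the predilator is primitive recursive in $p$.
\end{theorem}
\begin{proof}
$(A_3)$ follows from Lemmas \ref{lem:Gost} and \ref{lem:up}.2.

For $(B_3)$, add constants $p,c_0,c_1,\ldots$ to the language. Let $\Theta$ consist of $\BB$, the sentences $\theta(p)$ and $p\subseteq\omega$, and the true sentences of the forms $n\in p$ and $n\notin p$. Its axioms are $\Pi_2$. List all $\Sigma_1$-sentences as $\exists y\,\delta_j(y)$, where $\delta_j\in\Delta_0$ contains no $c_l$ with $l\geq j$. The {\it claims\/} of a sequence $\langle(b_j,x_j):j<n\rangle$ from $2\times X$ are $\delta_j(c_j)$ for $b_j=1$, and $\forall y\lnot\delta_j(y)$ for $b_j=0$.

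Let $F_p(X)$ be the tree of those sequences that meet two conditions. Here `derivable' means derivable from $\Theta$ and the claims by a proof with code below the length $n$.
\begin{enumerate}
\item No contradiction is derivable.
\item If $j,l<n$ and `$c_j$ precedes $c_l$ in $U$' is derivable, then $x_j<x_l$.
\end{enumerate}
Give $2\times X$ the lexicographic ordering and $F_p(X)$ the Kleene--Brouwer ordering. This defines a predilator. Let $\prec_p$ be $F_p(U)$.

(i) Suppose that $X$ is wellfounded and $F_p(X)$ is not. Then the tree has a branch. Take a model $K$ of $\Theta$ and all the claims on this branch. The values of the $c_j$ form a $\Sigma_1$-elementary submodel $K_0$, which therefore satisfies $\Theta$. The claims decide all $\Sigma_1$-sentences, so by condition 2 the ordering $U^{K_0}$ embeds into $X$.

Provably in $\BB$, the tree of decreasing sequences of ordinals is in $W$. Hence the ordinals of $K_0$ embed into $U^{K_0}$. So $K_0$ is wellfounded and is isomorphic to a $\theta$-universe $Q$, with $p$ interpreted correctly. Since $U^Q$ is wellfounded, $Q\in\XX_3$ by Lemma \ref{lem:Gost}.

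(ii) Call $s=\langle(b_j,x_j):j<n\rangle\in F_p(U^Q)$ {\it good\/} for a $\theta$-universe $Q$ if there are values $a_j\in Q$ for the $c_j$, $j<n$, that make the claims of $s$ true in $Q$ and satisfy $x_j=a_j$ whenever $a_j\in U^Q$.

Given such an $s$, choose $b_n$ and $a_n$ so that the next claim is true in $Q$. Let $x_n=a_n$ if $a_n\in U^Q$, and let $x_n$ be any element of $U^Q$ otherwise. Derivable sentences are true in $Q$, so the extended sequence $s'$ meets conditions 1 and 2. It is good for $Q$, and $s'\prec_p^Qs$.

Form the conjunction of $\theta(p)$, the claims of $s'$ at the chosen values, and, for $j\leq n$, the sentence $x_j\in U$ and whichever of $a_j\in U$, $a_j\notin U$ holds in $Q$. This is a $\Sigma_3$-sentence true in $Q$. The sequence $s'$ is good for every $R\in Q$ that contains $s'$ and satisfies it. So Lemma \ref{lem:down} applies. The empty sequence is good for every $\theta$-universe, and (ii) follows.
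\end{proof}

\noindent{\bf Remark}. If $Q\in\XX_3$, then every ordering of kind 2 that is sound in $Q$ is really wellfounded on $Q$. Lemma \ref{lem:up} and line 2 give $Q\in M_2(\XX_2)$. This recovers Aanderaa's theorem \cite{Aanderaa} that the least $\Pi^1_1$-reflecting ordinal is below the least $\Sigma^1_1$-reflecting one.

\section{Stability}

The last line is the easiest. It is a variant of the familiar passage between dependent choice and reflection.

\begin{theorem}
$(A_4)$ and $(B_4)$ hold. In $(B_4)$ the relation is $\Pi_1$.
\end{theorem}
\begin{proof}
If $Q$ is stable and $\prec$ is $\Sigma_2$, then $\prec^Q$ is a subrelation of $\prec$. So $(A_4)$ follows from Lemma \ref{lem:up}.2.

Call a finite $p$-chain {\it correct\/} if $\ran(h_m)\models z_m$ whenever $m$ is below its length and $z_m$ is a true $\Sigma_1$-sentence with parameters. This is a $\Pi_1$-condition. Let $\prec_p$ be immediate extension among correct chains. A descending sequence yields an infinite chain, and the union of its ranges is a stable $\theta$-universe. This is (i).

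Call a chain {\it good\/} for a $\theta$-universe $Q$ if it is in $Q$ and is correct in the sense of $Q$. A good chain has a good immediate extension, obtained by putting a witness for the next $z_m$ into the next range if there is one in $Q$. This extension remains good for every $\theta$-universe $R\in Q$ that contains it. The empty chain is good for all $\theta$-universes, so Lemma \ref{lem:down} gives (ii).
\end{proof}

True $\Pi_2$-sentences hold in all stable sets containing their parameters. Hence $\LL\in M_2(\XX_4)$ just says that every set lies in a stable set. Thus $M_2$ can be iterated along all wellfounded $\Sigma_2$-relations exactly in the nonprojectible universes.

\section{Least ordinals and proof-theoretic reductions}\label{sec:red}

For the next theorem we argue in ZFC and take $\LL=L_{\omega_1^L}$. Let $\sigma_k$ be the least $\beta$ with $L_\beta\in\XX_k$. These are the least $\Pi_3$-reflecting, $\Pi^1_1$-reflecting, $\Sigma^1_1$-reflecting and stable ordinals. For kind 3, `parameter-free' means that the predilator is recursive.

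\begin{theorem}
$L_{\sigma_k}$ is the least universe in which $M_2$ can be iterated along every sound parameter-free ordering of kind $k$.
\end{theorem}
\begin{proof}
By $(A_k)$, the universe $Q=L_{\sigma_k}$ has this property.

The elements that are $\Sigma_1$-definable in $Q$ without parameters form a universe $R\prec_{\Sigma_1}Q$. Suppose $R\in Q$. Then $R\in\XX_k$. For $k=4$ this is clear. For $k\leq3$ it holds because the existence of a transitive model of a given $\Pi^1_1$- or $\Sigma^1_1$-sentence is an absolute $\Sigma_1$-statement in universes. This contradicts the choice of $\sigma_k$, so $R=Q$.

Now let $L_\beta\in Q$ be a universe. As $\beta$ is $\Sigma_1$-definable in $Q$, some parameter-free $\Sigma_1$-sentence is true in $Q$ and false in $L_\beta$. Let $\theta$ be its negation together with $\un$, and $p=\emptyset$. No member of $\XX_k$ satisfies $\theta$, so the ordering given by $(B_k)$ is sound. By (ii) inside $L_\beta$, the operation $M_2$ cannot be iterated along it in $L_\beta$.
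\end{proof}

\begin{definition}\rm
Let $\mathrm{S}$ be a theory extending $\BB$. The theory $\mathrm{It}_k(\mathrm{S})$ is $\BB$ plus the axioms $\forall p\,[\LL\in M_2(\prec_p)]$ for all families $\prec_p$ of kind $k$ such that $\mathrm{S}$ proves that every $\prec_p$ is sound. A {\it family\/} is given by fixed formulas with the parameter $p$, or, for $k=3$, by a predilator uniformly primitive recursive in $p$.
\end{definition}

\begin{theorem}\label{th:cons}
Let $\mathrm{S}\supseteq\BB$ and $1\leq k\leq4$.
\begin{enumerate}
\item For each $\Pi_3$-sentence $\psi$,
\[
\mathrm{It}_k(\mathrm{S})\vdash\psi\ \Leftrightarrow\ \mathrm{S}\vdash\forall Q\in\XX_k\,(Q\models\psi).
\]
\item $\mathrm{It}_k(\mathrm{S})$ and $\mathrm{S}+(\XX_k\neq\emptyset)$ prove the same $\Pi^1_1$-sentences on $\omega$. In particular they are equiconsistent.
\end{enumerate}
\end{theorem}
\begin{proof}
By $(A_k)$, for each axiom of $\mathrm{It}_k(\mathrm{S})$, the theory $\mathrm{S}$ proves that it holds in every $Q\in\XX_k$. This gives one direction of 1.

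For the other, write $\psi$ over $\BB$ as $\forall p\,\lnot\theta(p)$. If $\mathrm{S}$ proves $\psi$ in all $Q\in\XX_k$, then by $(B_k)$(i) it proves that every $\prec_p$ is sound. The corresponding axiom of $\mathrm{It}_k(\mathrm{S})$ implies $\psi$ by $(B_k)$(ii).

Part 2 follows, since $\Pi^1_1$-sentences on $\omega$ are $\Pi_1$ and are absolute for universes.
\end{proof}

For example, iterating $M_2$ along the $\Sigma_2$-relations that are provably wellfounded in $\BB$ has exactly the strength of $\BB$ with one stable set. Apart from the axiom $\un$, the latter is the theory analysed in \cite{A22}; it belongs to the region of parameter-free $\Pi^1_2$-comprehension \cite{Rathjen}. Theorem \ref{th:cons} does not compute proof-theoretic ordinals, and we give no notation systems for the provably sound orderings.

We add some comments on related work. The search trees come from Sch\"utte's deduction chains and Girard's $\beta$-logic. Freund \cite{Freund} used such trees to show that first-order reflection with real parameters is equivalent to induction over wellfounded classes. Pakhomov and Walsh \cite{PW} proved an analogue of line 1 for $\omega$-model reflection and iterated syntactic reflection. The descent in Section \ref{sec:first} is a semantic counterpart of the elimination of reflection rules in \cite{A14}. Transfinite iterates of exponentiation also occur among the Mahlo degrees used in ordinal analyses of stability \cite{A22}.

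\section{Cut reduction}\label{sec:cut}

It remains to prove Proposition \ref{prp:B2}. If no $\Pi^1_1$-reflecting $\theta$-universe exists, we obtain an infinitary derivation of a contradiction with a single cut. Its heights lie in $U+1$, so it need not be wellfounded. Reducing the cut produces the descent required by Lemma \ref{lem:down}. The reduction is Tait's \cite{Tait}, carried out on finite notations in the manner of Buchholz \cite{Buchholz}.

\subsection{A game with clocks}

A {\it refutation\/} of a $\Sigma^1_1$-sentence $\Psi(a)$ is a pair $(R,r)$ with $a\in R$, where $r$ is an ordinal-valued function on a set of positions of $G_\Psi(a)$ that contains the initial position. We require, for $q$ in the domain of $r$, that $r(q\conc x)$ is defined and less than $r(q)$
\begin{itemize}
\item for some legal move $x\in R$, if $q$ is a $\forall$-position;
\item for all legal moves $x\in R$, if $q$ is an $\exists$-position.
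\end{itemize}
A refutation shows that $G_\Psi(a)$ is not true in $R$. Conversely, if $G_\Psi(a)$ is not true in $R\ni a$, then every admissible set containing $R$ contains a refutation $(R,r)$, obtained by ranking the positions won by $\forall$.

In the game $G$, player $\forall$ opens with a pair $(\Psi,a)$. Then $\exists$ either plays a refutation of $\Psi(a)$, after which $\forall$ has no move, or she plays $0$, after which $G_\Psi(a)$ is played. By Theorem \ref{th:known}.1, a universe in which $G$ is true is $\Pi^1_1$-reflecting.

Put $T=H(G,p)$. The game $\Lambda$ is played like $G$, except that $\forall$ attaches to each move a node of $T$, called its {\it clock}. The clock must properly extend that of his preceding move, if there was one. We regard the p.r.\ tree $\Lambda$ as a Kleene--Brouwer ordering, and define
\[
{\prec_p}:=\varphi(\Lambda,U+1).
\]

The clocks along a branch of $\Lambda$ give a branch of $T$. So Lemma \ref{lem:H}.1 yields (i). Conversely, a branch of $T$ supplies the clocks for an infinite play with a logically valid $\Psi$, and hence gives a branch of $\Lambda$.

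To prove (ii), assume for the rest of the section that $\theta(p)$ is true and $\LL\in M_2(\prec_p)$. We derive a contradiction.

First, $\Lambda$ has no branch. For if $f$ were one, call the terms $\varphi_{f\restriction n}(0)$ good for every universe containing $f$ and $p$. They decrease with $n$. By Lemma \ref{lem:down}, no universe containing $f$ and $p$ would be in $M_2(\varphi_{\emptyset}(0);\prec_p)$, contrary to our assumption. It follows that $T$ has no branch either.

\subsection{Formulas}

The {\it formulas\/} are the signed positions $+q$ and $-q$ for $q\in\Lambda$. Negation changes the sign, and the {\it rank\/} of $\pm q$ is $q$. The formula $+q$ is {\it conjunctive\/} if $q$ is a $\forall$-position, and {\it disjunctive\/} otherwise; $-q$ is of the opposite sort. For $A=\pm q$ and a legal move $x$, put $A_x=\pm(q\conc x)$. Its rank is smaller than that of $A$.

Each formula $A=\pm q$ determines a game, namely $\Lambda$ with initial position $q$, where the players are exchanged if the sign is $-$. Write $H(A,w)$ for its search tree. We read the positions in a node of $H(A,w)$ as formulas $A^0=A,A^1,\ldots$ with the sign of $A$. In this game $\forall$ moves exactly at the conjunctive formulas.

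\begin{lemma}\label{lem:two}
\begin{enumerate}
\item $H(+\emptyset,p)\in W$.
\item For each $\theta$-universe $Q$ and each opening move $x\in Q$ of $\Lambda$, there is a $w\in Q$ with $H(-\langle x\rangle,w)\in W^Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Otherwise Lemma \ref{lem:H}.1 gives a $\theta$-universe $R$ and an $R$-strategy $\sigma$ for $\Lambda$. We build nodes $t_1\subset t_2\subset\cdots$ of $T\cap R$, with $t_m$ of length $m$. For each position $q_m$ on this branch we also choose $\hat q_m\in\sigma$, which becomes $q_m$ when its clocks are erased, and whose clocks are among $t_1,\ldots,t_m$.

Start with $\hat q_0=\emptyset$, and consider step $m>0$ in Definition \ref{df:H}.3. In case (a), take the move from $\sigma$ at $\hat q_{m_0}$. In case (b), put $\hat q_m=\hat q_{m_0}\conc(z_{m_1},t_m)$. This move is legal because $m_0<m$, and it lies in $R$, so $\hat q_m\in\sigma$. In case (c), put $\hat q_m=\hat q_0$. We obtain a branch of $T$, which is impossible.

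2. Let $x$ name $(\Psi,a)$. Suppose first that $Q$ contains a refutation $w$ of $\Psi(a)$. In any universe containing $w$, player $\exists$ wins $\Lambda$ from $\langle x\rangle$ at once. So $H(-\langle x\rangle,w)$ has no branch.

Suppose next that $Q$ contains no refutation of $\Psi(a)$, and put $w=x$. A branch of $H(-\langle x\rangle,w)$ in $Q$ would give a universe $R\in Q$ with $a\in R$, and a strategy with which $\forall$ can always move in $\Lambda$ from $\langle x\rangle$, as long as $\exists$ moves in $R$. If $G_\Psi(a)$ were true in $R$, then $\exists$ could play $0$ and follow an $R$-strategy. The resulting play would be a branch of $\Lambda$. So $G_\Psi(a)$ is not true in $R$, and $Q$ contains a refutation after all. This is a contradiction.
\end{proof}

\subsection{Notations for derivations}

\begin{definition}\rm
Let $Q$ be a $\theta$-universe. We define the {\it $Q$-terms\/} $d\in Q$. Each has a finite set $\Gamma(d)$ of formulas and a value $o(d)$ in the domain of $\prec_p^Q$.
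\begin{enumerate}
\item If $A,w\in Q$, the index $e$ of $H(A,w)$ is in $W^Q$, and $t\in Q$ is a node of $H(A,w)$ with formulas $A^0,\ldots,A^{m-1}$, where $m>0$, then $d=(A,w,t)$ is a $Q$-term, with
\[
\Gamma(d)=\{\lnot A^j:j<m\},\qquad o(d)=E_{(e,t)}.
\]
\item $\star$ is a $Q$-term, with $\Gamma(\star)=\{+\emptyset\}$ and $o(\star)=E_\infty$.
\item If $d_0,d_1$ are $Q$-terms and $C\in Q$ is a formula of rank $\rho$, then $d=[d_0,C,d_1]$ is a $Q$-term, with
\[
\Gamma(d)=(\Gamma(d_0)\setminus\{C\})\cup(\Gamma(d_1)\setminus\{\lnot C\}),\qquad o(d)=\varphi_\rho(o(d_0)\#o(d_1)).
\]
\end{enumerate}
\end{definition}

If $R\in Q$ is a $\theta$-universe, then $W^Q\cap R\subseteq W^R$. So every $Q$-term in $R$ is an $R$-term, with the same $\Gamma$ and $o$.

\begin{lemma}\label{lem:red}
Each $Q$-term $d$ satisfies one of the following. In each case $d'$ is a $Q$-term with $o(d')<o(d)$.
\begin{description}
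\item[$(Rep)$] There is a $d'$ with $\Gamma(d')\subseteq\Gamma(d)$.
\item[$(\bigvee)$] For some disjunctive $A\in\Gamma(d)$ and some legal move $x\in Q$, there is a $d'$ with $\Gamma(d')\subseteq\Gamma(d)\cup\{A_x\}$.
\item[$(\bigwedge)$] For some conjunctive $A\in\Gamma(d)$ and every legal move $x\in Q$, there is a $d'$ with $\Gamma(d')\subseteq\Gamma(d)\cup\{A_x\}$.
\end{description}
\end{lemma}
\begin{proof}
By induction on the term $d$. In $(\bigvee)$ and $(\bigwedge)$ we call $A$ the main formula.

Let $d=(A,w,t)$ with $t$ of length $m$, and take for $d'$ the terms given by the immediate extensions of $t$ in $Q$. Case (a) of Definition \ref{df:H}.3 gives $(\bigwedge)$ with main formula $\lnot A^{m_0}$, since the range of $h_m$ can be made to contain any $x\in Q$. Case (b) gives $(\bigvee)$ with main formula $\lnot A^{m_0}$ and move $z_{m_1}$. Case (c) gives $(Rep)$.

For $d=\star$ we have $(\bigwedge)$ with main formula $+\emptyset$. Given $x$, take $w$ from Lemma \ref{lem:two}.2, and let $d'=(-\langle x\rangle,w,t)$ with $t$ of length one.

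Let $d=[d_0,C,d_1]$, with $C$ of rank $\rho$. Suppose that $d_0$ falls under $(Rep)$, or has a main formula other than $C$. Then $d$ falls under the same alternative: replace each $d_0'$ by $[d_0',C,d_1]$. The value decreases by monotonicity. The same applies to $d_1$ and $\lnot C$.

In the remaining case the main formulas are $C$ and $\lnot C$. The disjunctive one provides a move $x\in Q$, and the conjunctive one has a premise for this move. So there are $d_0',d_1'$, of smaller values than $d_0,d_1$ respectively, with
\[
\Gamma(d_0')\subseteq\Gamma(d_0)\cup\{C_x\},\qquad\Gamma(d_1')\subseteq\Gamma(d_1)\cup\{\lnot C_x\}.
\]
Put
\[
d'=\bigl[\,[d_0',C,d_1],\ C_x,\ [d_0,C,d_1']\,\bigr].
\]
Then $\Gamma(d')\subseteq\Gamma(d)$. Both inner terms have values below $o(d)$, and the rank of $C_x$ is below $\rho$. Hence $o(d')<o(d)$ by (\ref{eq:veb}), and $(Rep)$ holds.
\end{proof}

Call $a$ {\it good\/} for a $\theta$-universe $Q$ if $a=o(d)$ for a $Q$-term $d$ with $\Gamma(d)=\emptyset$. For such a $d$ only $(Rep)$ is possible. It gives a $Q$-term $d'$ with $\Gamma(d')=\emptyset$ and $o(d')\prec_p^Qa$. The value $o(d')$ is good for every $\theta$-universe $R\in Q$ containing $d'$, and being such an $R$ is expressed by a $\Pi_2$-sentence true in $Q$. So Lemma \ref{lem:down} applies.

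Finally, let $t$ be a node of length one in $H(+\emptyset,p)$, and put
\[
d=[\,(+\emptyset,p,t),\ -\emptyset,\ \star\,].
\]
By Lemma \ref{lem:two}.1, $o(d)$ is in the domain of $\prec_p$, and $d$ is a $Q$-term with $\Gamma(d)=\emptyset$ for every $\theta$-universe $Q\ni d$. Hence no such $Q$ belongs to $M_2(o(d);\prec_p)$. But $\theta(p)$ is true and $\LL\in M_2(\prec_p)$, so one of them does. This contradiction proves Proposition \ref{prp:B2} and completes the proof of the Main Theorem.
\hspace*{\fill}$\Box$

\end{document}
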